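# Counting arc ends: a short proof of the Bonk–Hlushchanka–Lodge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonk, Hlushchanka and Lodge studied rational maps with four marked points that include all critical points. They obtained a finite global curve attractor from an invariant cover of Teichmüller space, which they built using the Eremenko–Gabrielov theorem. We obtain the attractor directly from the pigeonhole principle and the Schwarz lemma, under a weaker hypothesis and with an exponential rate. The cover then follows from the attractor. We also recover their invariant tessellation from a tridiagonal matrix.

## 1. Results

Throughout, $f$ is a rational map of degree $d\ge2$ with critical set $C_f$. The set $P\subset\widehat{\mathbb C}$ has four points and satisfies $f(C_f)\cup f(P)\subset P$.

A simple closed curve in $X=\widehat{\mathbb C}\setminus P$ is *essential* if it has two points of $P$ on each side. Curves are taken up to isotopy, and $\odot$ stands for all inessential curves. The essential components of $f^{-1}(\gamma)$ are disjoint, hence isotopic. Let $\mu(\gamma)$ be their class, or $\odot$ if there are none, and put $\mu(\odot)=\odot$. A *finite global attractor* is a finite set in which every $\mu$-orbit eventually lies.

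Let $\nu_f(p)$ be the least common multiple of the local degrees of the iterates $f^n$ at the points of $f^{-n}(p)$. The orbifold of $f$ is *hyperbolic* if $\sum_{p\in P}(1-1/\nu_f(p))>2$.

The Teichmüller space of $(\widehat{\mathbb C},P)$ is the upper half-plane $\mathbb H$. Its Weil–Petersson completion is $\mathbb H^*=\mathbb H\cup\mathbb Q\cup\{\infty\}$. The added points are called *cusps* and are identified with the essential curves. Thurston's pullback map $\sigma:\mathbb H\to\mathbb H$ extends continuously to $\mathbb H^*$ (see §3). An *invariant cover* is a cover of $\mathbb H^*$ by subsets such that:

1. every point of $\mathbb H$ has a neighbourhood meeting only finitely many members;
2. every member meets $\mathbb H$ and contains only finitely many cusps;
3. $\sigma$ maps every member into some member.

### Previous work

The main result of [BHL] consists of two theorems and their consequence.

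**Theorem 1.** *If the orbifold is hyperbolic and an invariant cover exists, then $\mu$ has a finite global attractor.*

**Theorem 2.** *If the orbifold is hyperbolic, $C_f\subset P$, and every point of $P$ is periodic, then an invariant cover exists. In fact, the closed ideal triangles of the Farey tessellation form one.*

**Corollary.** *If the orbifold is hyperbolic and $C_f\subset P$, then $\mu$ has a finite global attractor.*

The proofs in [BHL] use Selinger's theorem on augmented Teichmüller space [S], Thurston's contraction theorem [DH], the compactified Hurwitz correspondence, and a lifting argument for tiles. Their key input is the theorem of Eremenko and Gabrielov [EG1, EG2] that a rational function with all critical points on a circle maps that circle into a circle.

Bartholdi, Dudko and Pilgrim [BDP] prove that a finite attractor exists for every non-Lattès map with four marked points, by a much longer asymptotic argument. Earlier results cover quadratic maps with four postcritical points [KL] and critically fixed maps [H]. For polynomials, exponential convergence to the attractor is proved in [WZ].

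### What is new

Let $\ell(\gamma)$ be the length of the geodesic representative of $\gamma$ in the hyperbolic metric of $X$.

**Theorem A.** *Suppose that*
$$\sum_{p\in P}\deg_p f>2d.\tag{$*$}$$
*Then there is $\theta\in(0,1)$ such that*
$$\ell(\mu(\gamma))\le\theta\,\bigl(\ell(\gamma)+2d+3\bigr)\qquad\text{whenever }\mu(\gamma)\ne\odot.$$
*Hence $\odot$ and the essential curves of length at most $(2d+3)/(1-\theta)$ form a finite global attractor.*

By Riemann–Hurwitz, the sum in $(*)$ is $2d+2$ minus the number of critical points outside $P$, counted with multiplicity. So $(*)$ holds when $C_f\subset P$, and also when one simple critical point is unmarked. Theorem A therefore contains the Corollary. Its proof uses no Teichmüller theory.

**Theorem B.** *If $\mu$ has a finite global attractor, then an invariant cover exists.*

Theorems A and B give the existence statement of Theorem 2 without periodicity or hyperbolicity. The statement about the Farey tessellation is proved separately in §4, without the Eremenko–Gabrielov theorem or Hurwitz spaces.

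For Theorem 1, the final deduction in [BHL] is already a few lines long, and I keep it. The saving there lies in its two inputs, each of which has a one-paragraph proof when $|P|=4$.

We assume only textbook hyperbolic geometry and the basic description of $\sigma$ recalled in §3.

## 2. Proof of Theorem A

We use these standard facts (see [Bu]).

- Each $p\in P$ lies in an open disc $B_p$ bounded by a horocycle of length $1$, and these discs have disjoint closures. If the loop around $p$ acts on the universal cover by $z\mapsto z+1$, then $B_p\setminus\{p\}$ lifts to $\{\operatorname{Im}z>1\}$.
- An essential curve is isotopic to a simple closed geodesic, which is shortest in its free homotopy class. On each side of it, a simple geodesic *core arc* joins the two punctures.
- There are only finitely many closed geodesics below any given length.

Put $K=\widehat{\mathbb C}\setminus\bigcup_p B_p$, a compact subset of $X$. A simple complete geodesic that meets $\overline{B_p}$ runs straight to $p$, since a semicircle of radius at least $1$ crosses its translate by $1$. So a core arc consists of one segment in $K$ and two ends.

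**Step 1: expansion.** The set $f^{-1}(P)$ contains $P$ and has $2d+2>4$ points. The map $f:\widehat{\mathbb C}\setminus f^{-1}(P)\to X$ is a covering from a proper subdomain of $X$. By the Schwarz–Pick lemma, it strictly expands the metric of $X$. By compactness, there is $\theta\in(0,1)$ with
$$\|Df\|\ge1/\theta\quad\text{on } f^{-1}(K).$$

**Step 2: pigeonhole.** Let $\gamma$ be an essential geodesic with $\mu(\gamma)\neq\odot$. Its two core arcs have $2d$ lifts under $f$ in all. Each point of $P$ is an endpoint of exactly one core arc, so each $p\in P$ is an endpoint of exactly $\deg_pf$ lifts. By $(*)$, some lift $\tilde\alpha$ of a core arc $\alpha$ has both its endpoints $a,b$ in $P$. These are distinct, because $f(a)\ne f(b)$.

Let $\delta$ be an essential component of $f^{-1}(\gamma)$. The arc $\tilde\alpha$ misses $\delta$, so it lies in one of the two discs bounded by $\delta$. The two marked points of that disc must be $a$ and $b$. Hence *$\mu(\gamma)$ is the boundary of a thin neighbourhood of the closed arc $\tilde\alpha$.*

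**Step 3: a short representative of $\mu(\gamma)$.** Let $L$ be the length of $\alpha\cap K$. Let $D_a$ be the component of $f^{-1}(B_{f(a)})$ containing $a$. It is a disc with no other marked point, and its boundary covers $\partial B_{f(a)}$ at most $d$ times. Define $D_b$ in the same way.

Consider the loop that goes around $\partial D_a$, along $\tilde\alpha$, around $\partial D_b$, and back along $\tilde\alpha$, with both circles positively oriented. By Step 2, it is freely homotopic in $X$ to $\mu(\gamma)$. It lies in $f^{-1}(K)$, and its image under $f$ is a loop of length at most $2L+2d$. By Step 1,
$$\ell(\mu(\gamma))\le\theta\,(2L+2d).\tag{1}$$

**Step 4: comparing $L$ with $\ell(\gamma)$.** Lift $\alpha$ to the imaginary axis in the universal cover of $X$, so that the horodisc at its upper end is $\{\operatorname{Im}z>1\}$. The horodisc at its lower end is then $\{\operatorname{Im}(-1/z)>e^L\}$. Both horocycles have length $1$ in $X$, so the loops around the two ends act by
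$$\begin{pmatrix}1&\pm1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\ \pm e^L&1\end{pmatrix}.$$
Their product represents $\gamma$, so $|2\pm e^L|=2\cosh(\ell(\gamma)/2)$. For either sign, $e^L\le4e^{\ell(\gamma)/2}$. Hence
$$2L\le\ell(\gamma)+3.\tag{2}$$

Together, (1) and (2) give the inequality of Theorem A. Put $R=(2d+3)/(1-\theta)$. As long as $\mu^n(\gamma)\ne\odot$, iteration gives
$$\ell(\mu^n(\gamma))\le\theta^n\ell(\gamma)+\theta R.$$
The right side is at most $R$ for all large $n$, and only finitely many curves have length at most $R$. ∎

*Remark.* Every quadratic map with four marked points and hyperbolic orbifold satisfies $(*)$. Otherwise $C_f\cap P=\emptyset$, so no orbit meets $C_f$ twice, and $\nu_f\le2$. Thus Theorem A also gives the existence of the attractors computed in [KL].

## 3. Covers and attractors

We recall the standard description of $\sigma$ (see [DH, KPS]).

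- A point of Teichmüller space is a class $[\phi]$ of orientation-preserving homeomorphisms of $\widehat{\mathbb C}$, modulo isotopy rel $P$ and postcomposition with Möbius maps. We set $\sigma([\phi])=[\tilde\phi]$, where $\phi\circ f\circ\tilde\phi^{-1}$ is rational. The map $\sigma$ is holomorphic and fixes $\tau_f=[\mathrm{id}]$.
- The cotangent space at $\tau_f$ is spanned by a quadratic differential $q$ with simple poles at $P$ and no other poles or zeros. The coderivative of $\sigma$ there is $f_*q=\sum_g g^*q$, summed over the local inverse branches $g$ of $f$.
- Any cusp can be moved to $\infty$ by an element of $\mathrm{PSL}_2(\mathbb Z)$. Its basic neighbourhoods are then the horodiscs $\{\operatorname{Im}\tau>t\}\cup\{\infty\}$. The Dehn twist about its curve, with a fixed handedness, acts by $\tau\mapsto\tau+2$.

The following lemma is known [S, DH]. We include short proofs for four points.

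**Lemma 3.**

(a) *The map $\sigma$ extends continuously to $\mathbb H^*$. For a cusp $r$, we have $\sigma(r)=\mu(r)$ if $\mu(r)\ne\odot$, and $\sigma(r)\in\mathbb H$ otherwise.*

(b) *If the orbifold is hyperbolic, then $\sigma^n(\tau)\to\tau_f$ for every $\tau\in\mathbb H$.*

*Proof.* (a) Put $N=d!$. The $N$-th power of the twist about $r$ lifts under $f$ to a product of twists, with exponent $N/e$ about each preimage component of degree $e$. Twists about inessential curves are trivial rel $P$. Move $r$ to $\infty$ in the source and, if $\mu(r)\neq\odot$, move $\mu(r)$ to $\infty$ in the target. Then
$$\sigma(\tau+2N)=\sigma(\tau)+2N',$$
where $N'=0$ if $\mu(r)=\odot$, and $N'>0$ otherwise.

Let $w=e^{\pi i\tau/N}$, which ranges over the punctured unit disc. If $N'=0$, then $\sigma$ is a holomorphic function of $w$ with values in $\mathbb H$. It therefore extends to $w=0$, with value in $\mathbb H$. If $N'>0$, then $e^{\pi i\sigma/N'}$ is a bounded holomorphic function of $w$ that winds once around $0$ when $w$ does. It therefore extends with value $0$ at $w=0$. This says that $\operatorname{Im}\sigma(\tau)\to\infty$ as $\operatorname{Im}\tau\to\infty$.

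(b) By the Schwarz lemma, it suffices to exclude $|c|=1$, where $c=\sigma'(\tau_f)$. In that case $f_*q=cq$ gives equality in the triangle inequality $\int|f_*q|\le\int|q|$. So each $g^*q$ is pointwise a positive multiple of $cq$. The rational function $cf^*q/q$ is then positive off a finite set, hence constant.

Comparing orders of zeros and poles gives $\nu(f(z))=\nu(z)\deg_zf$, where $\nu=2$ on $P$ and $\nu=1$ elsewhere. So all local degrees of all iterates are at most $2$. Thus $\nu_f\le2$, and the orbifold is not hyperbolic. ∎

**Proof of Theorem 1** (following [BHL]). Choose a neighbourhood of $\tau_f$ that meets only finitely many members of the cover. Let $Z$ be the finite set of cusps in those members.

Any cusp $r$ shares a member with some $\tau\in\mathbb H$. By invariance, $\sigma^n(r)$ shares a member with $\sigma^n(\tau)$ for every $n$. By Lemma 3(b), $\sigma^n(r)\in Z\cup\mathbb H$ for large $n$. By Lemma 3(a), $\mu^n(r)\in Z\cup\{\odot\}$ for those $n$. ∎

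**Proof of Theorem B.** Let $A$ be the set of $\mu$-periodic cusps. It lies in the attractor, so it is finite. Every $\mu$-orbit reaches $A\cup\{\odot\}$. By Lemma 3(a), the set $T_*=\mathbb H\cup A$ satisfies $\sigma(T_*)\subset T_*$, and every $\sigma$-orbit enters it.

The *Ford discs* are the $\mathrm{PSL}_2(\mathbb Z)$-images of $\{\operatorname{Im}\tau>1\}\cup\{\infty\}$. There is one at each cusp, and they form a locally finite family in $\mathbb H$. For each cusp $r\notin A$, choose a horodisc $T_r\ni r$ inside its Ford disc, by induction on the time $r$ takes to enter $T_*$:

- If $\sigma(r)\in T_*$, take the whole Ford disc. Then $\sigma(T_r)\subset T_*$.
- Otherwise, use continuity at $r$ to take $T_r$ so small that $\sigma(T_r)\subset T_{\sigma(r)}$.

The set $T_*$ and the sets $T_r$ form an invariant cover. ∎

This proves the existence statement of Theorem 2, since $C_f\subset P$ implies $(*)$.

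*Remark.* The authors of [BHL] leave open whether Theorem 1 applies to every map with four marked points and hyperbolic orbifold. Theorem B and the result of [BDP] quoted in §1 show that it does. The resulting cover need not consist of tiles. We use [BDP] nowhere else.

## 4. The Farey tessellation

It remains to prove the last sentence of Theorem 2. We need only four points on a circle, and there the degree count of §2 reduces the problem to the reality of the eigenvalues of a symmetric matrix.

**Lemma 4.** *Let $Q$ be a set of four points on a circle. Let $F$ be a rational map of degree $d\ge2$ that is injective on $Q$ and has all its critical points in $Q$. Then $F(Q)$ lies on a circle.*

*Proof.* The local degrees on $Q$ sum to $2d+2$. So one of the two pairs of non-adjacent points has degree sum greater than $d$. After Möbius changes in source and target, this pair is $\{0,\infty\}$, the other two points are real with $a<0<b$, and $F$ fixes $0$ and $\infty$.

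Write $F=v/u$ in lowest terms, with $u(0)=1$. Then $\deg v=d$, and the choice of the pair gives
$$k:=\deg u=d-\deg_\infty F<\deg_0F=:m.$$
The polynomial $W=v'u-vu'$ has degree $d+k-1$ and vanishes to order $m-1$ at $0$. All its roots lie in $\{0,a,b\}$. Multiply $F$ by a constant so that $W$ is monic, hence real.

Put $S=z(z-a)(z-b)$ and $V=SW'/W$. Then $V$ is a real quadratic polynomial with leading coefficient $d+k-1$ and constant term $(m-1)ab$. Define
$$Mp=Sp''-Vp'+dk\,z\,p.$$
Direct substitution gives
$$Mz^j=(k-j)(d-j)\,z^{j+1}+c_jz^j+|ab|\,j(m-j)\,z^{j-1},\qquad c_j\in\mathbb R.$$
So $M$ preserves the polynomials of degree at most $k$. Since $k<d$ and $k<m$, its matrix on this space is real and tridiagonal, with positive entries next to the diagonal. Conjugation by a positive diagonal matrix makes it symmetric. Hence its eigenvalues are real.

We claim that $u$ is an eigenvector. A zero of $u$ is a finite pole of $F$, so it lies outside $Q$ by injectivity, and it is therefore simple. At such a zero, $W=-vu'$ and $W'=-vu''$, so $Mu$ vanishes there. Thus $u$ divides $Mu$. Since $\deg Mu\le k$, we get $Mu=\lambda u$, and $\lambda$ is real.

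The first $k$ rows of this equation determine the coefficients of $u$ successively from $u(0)=1$. So $u$ is real. Then $F'=W/u^2$ is real and $F(0)=0$, so $F$ is real. Hence $F(Q)\subset\mathbb R\cup\{\infty\}$. ∎

**End of the proof of Theorem 2.** The cross-ratio of $\phi(P)$ is the classical modular function of $[\phi]\in\mathbb H$. It is real exactly on the union $E$ of the Farey edges. So $[\phi]\in E$ if and only if $\phi(P)$ lies on a circle.

Since every point of $P$ is periodic, $f$ permutes $P$. Thus $F=\phi\circ f\circ\tilde\phi^{-1}$ maps $\tilde\phi(P)$ bijectively onto $\phi(P)$, and its critical points lie in $\tilde\phi(P)$. By Lemma 4, $\sigma(\tau)\in E$ implies $\tau\in E$ for $\tau\in\mathbb H$.

Each open Farey triangle therefore has connected image in $\mathbb H\setminus E$, so it maps into a single open triangle. By Lemma 3(a), the same holds for their closures in $\mathbb H^*$. The closed triangles cover $\mathbb H^*$, are locally finite in $\mathbb H$, and have three cusps each. They form an invariant cover. ∎

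## Credit for ideas

Pilgrim [P] describes the competition between the unwinding of a lifted curve and Schwarz contraction, and uses the latter for $z^2+i$. Step 2 removes this competition, because a lifted arc does not unwind. Lifts of arcs are used with intersection numbers in [H, BHI]. The twist equation in Lemma 3(a) is standard (see [KPS]), and Lemma 3(b) specialises the argument of [DH]. The equation $Mu=\lambda u$ is Heun's equation, whose treatment by tridiagonal matrices is classical; [EGT] uses it for a closely related problem.
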